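\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmab}{Theorem \ref{abelian}}
\newtheorem*{thmj}{Theorem \ref{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Equations of Raising-to-Powers Type without Ax--Schanuel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallinaro proved that if $L\subseteq\HH^n$ is a M\"obius subvariety and $L\times W$ is free and broad, then $j(L)\cap W$ is Euclidean dense in $W$. We give a short proof in which a lemma of linear algebra replaces the Ax--Schanuel and weak Zilber--Pink theorems. Freeness of $W$ is not needed. We also reprove the companion theorem for abelian varieties without Ax's theorem, and show that the one remaining deep input, Ratner's theorem, can be replaced by classical facts on the horocycle flow.
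\end{abstract}

\section{Introduction}

Zilber's exponential algebraic closedness conjecture \cite{Zil} says that a system of exponential polynomial equations has a complex solution unless it is overdetermined. It has analogues for the exponentials of abelian varieties and, following Aslanyan and Kirby \cite{AK}, for the modular function $j$. In each case one asks whether an algebraic variety satisfying certain dimension inequalities meets the graph of the function.

Gallinaro \cite{Gal} treated varieties of the form $L\times W$, where $L$ is a linear subspace in the abelian case and is defined by real M\"obius relations in the modular case. The basic modular example is the equation
$$f(j(z),j(gz))=0,$$
with $f$ a polynomial and $g\in\SL_2(\RR)$. His proof for $j$ starts from a density statement, obtained from Ratner's theorem through \cite{UY}. Its main work is to pass from density to intersections. This takes the Ax--Schanuel theorem for $j$ \cite{PT}, a weak Zilber--Pink theorem in families, the proper mapping theorem, and an induction on $\dim L$ with a separate argument for hypersurfaces.

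Eterovi\'c and Zhao \cite{EZ} extended the result to Shimura varieties. Recently Aslanyan \cite{Asl} proved the existential closedness conjecture for $j$ on $\CC\setminus\RR$, and by the same methods a generalization of Gallinaro's theorem. His two main tools are again Ax--Schanuel and Ratner's theorems. Ax--Schanuel also underlies the related results of Eterovi\'c and Scanlon \cite{ES} on likely intersections. We know of no earlier proof of Gallinaro's theorem that avoids functional transcendence, and the purpose of this paper is to give one. We do not reprove the later generalizations.

Section 2 deals with abelian varieties, and proves \cite[Theorem 2.10]{Gal}.

\begin{thmab}
Let $A=\CC^g/\Lambda$ be an abelian variety and let $L\times W\subseteq\CC^g\times A$ be rotund, where $L$ is a linear subspace lying in no hyperplane defined over the conjugate of the dual lattice. Then $\exp(L)\cap W$ is Euclidean dense in $W$.
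\end{thmab}

Section 3, which can be read on its own, proves the main theorem \cite[Theorem 3.17]{Gal}. The original statement also assumes that $W$ is free.

\begin{thmj}
Let $L\subseteq\HH^n$ be a free M\"obius subvariety and $W\subseteq\CC^n$ an algebraic subvariety such that $L\times W$ is broad. Then $j(L)\cap W$ is Euclidean dense in $W$.
\end{thmj}

The idea is as follows. Move $L$ by an element of $\SL_2(\RR)^n$ so that it passes through a lift $z$ of a general point of $W$. Each coordinate can still be rotated about $z_k$, and broadness is just the condition under which some choice of rotations makes the intersection transverse. Transverse intersections survive small perturbations. By density, some small perturbation of the moved variety is an $\SL_2(\ZZ)^n$-translate of $L$, and so has the same image under $j$ as $L$.

Gallinaro already rotates one coordinate to obtain a simple zero when $\dim L=1$ \cite[Lemma 3.13]{Gal}. Our observation is that rotating all coordinates settles every dimension at once. The linear algebra involved is a form of Rado's theorem on independent transversals \cite{Rado}, which we prove directly. Deducing density from transversality is a familiar device, as in Green's criterion for Noether--Lefschetz loci \cite[Chapter 5]{Voi} and in \cite{TT}.

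The only deep result quoted in Section 3 is Ratner's orbit closure theorem, which the proofs above also use. Section 4 is a supplement which removes it too: it derives the density statement from three textbook properties of the horocycle flow on $\SL_2(\RR)/\SL_2(\ZZ)$.

Throughout, varieties are non-empty and irreducible. A property holds at a \textit{general} point if it holds on a non-empty Zariski-open set; such a set is Euclidean dense. We use generic smoothness in the following form: the differential of a morphism $f$ on $W$ has rank $\dim f(W)$ at a general point.

\section{Abelian Varieties}

\subsection{Background and Notation}

Let $A=\CC^g/\Lambda$ be an abelian variety, with Lie algebra $LA=\CC^g$ and quotient map $\exp:LA\to A$. Tangent spaces to subvarieties of $A$ are viewed inside $LA$ by translation. Let $L\leq LA$ be a linear subspace and $W\subseteq A$ a subvariety.

\begin{defn}
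The product $L\times W$ is \textit{rotund} if, for every abelian subvariety $B$, the dimensions of the images of $L$ in $LA/LB$ and of $W$ in $A/B$ add up to at least $\dim A/B$.
\end{defn}

Write $\ell_\theta(z)=\sum_k\overline{\theta}_kz_k$. The dual lattice $\Lambda^*$ consists of the $\theta\in\CC^g$ with $\Re\ell_\theta(\Lambda)\subseteq\ZZ$. The hyperplanes \textit{defined over the conjugate of the dual lattice} are the $\ker\ell_\theta$ with $0\neq\theta\in\Lambda^*$.

\subsection{Density}

\begin{lem}\label{kronecker}
If $L$ lies in none of these hyperplanes, then $\exp(L)$ is dense in $A$.
\end{lem}

\begin{proof}
Otherwise some non-trivial character $z\mapsto e^{2\pi i\Re\ell_\theta(z)}$ of the torus $A$ is trivial on $\exp(L)$. As $L$ is connected, $\Re\ell_\theta$ vanishes on $L$. As $iL=L$, so does $\ell_\theta$.
\end{proof}

\subsection{Intersections}

We use the classical idea of producing an abelian subvariety from the fibres of a Gauss map; compare \cite{Ran}.

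\begin{lem}\label{gauss}
If $L\times W$ is rotund, then $L+T_wW=LA$ for general $w\in W$.
\end{lem}

\begin{proof}
We use induction on $\dim A$. Put $E_w=L+T_wW$, and let $W^\circ$ be the Zariski-open set of smooth points where $\dim E_w$ takes its largest value $e$. Suppose that $e<\dim A$. By rotundity, $e<\dim L+\dim W$.

A local inverse of $\exp$, followed by the projection to $LA/L$, has constant rank $e-\dim L<\dim W$ on $W^\circ$. Locally it is therefore a submersion, with positive-dimensional fibres, onto a submanifold whose tangent space at the image of $w$ is $E_w/L$. Thus $E_w$ is constant along these fibres. But $w\mapsto E_w$ is a morphism from $W^\circ$ to a Grassmannian. Hence every $w\in W^\circ$ lies on an irreducible algebraic curve $C\subseteq W^\circ$ on which this morphism is constant.

Let $B\neq0$ be the abelian subvariety generated by $C-C$. For large $N$ the alternating sum map $C^{2N}\to B$ is dominant. By generic smoothness $LB$ is spanned by tangent lines to $C$, so $LB\subseteq E_w$.

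There are only countably many abelian subvarieties $B$, and each condition $LB\subseteq E_w$ is Zariski-closed in $W^\circ$. So a single $B\neq0$ satisfies it for all $w\in W^\circ$. Rotundity passes to $A/B$. By induction and generic smoothness, $E_w$ maps onto $LA/LB$ for general $w$. Then $E_w=LA$, a contradiction.
\end{proof}

The last step is as in \cite{Gal}, which follows Kirby \cite{Kir}.

\begin{thm}\label{abelian}
If $L\times W$ is rotund and $L$ lies in no hyperplane defined over the conjugate of the dual lattice, then $\exp(L)\cap W$ is Euclidean dense in $W$.
\end{thm}

\begin{proof}
Let $O\subseteq W$ be non-empty and open. By Lemma \ref{gauss}, the map $L\times O\to A$ given by $(v,w)\mapsto w-\exp(v)$ is a submersion at some point. Its image has interior, so it meets $\exp(L)$ by Lemma \ref{kronecker}. Since $\exp(L)$ is a group, $O$ meets $\exp(L)$.
\end{proof}

\section{The $j$ Function}

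\subsection{Background and Notation}

Let $G=\SL_2(\RR)$ and $\Gamma=\SL_2(\ZZ)$ act on the upper half plane $\HH$. We only need to know that $j:\HH\to\CC$ is holomorphic, surjective and $\Gamma$-invariant, and that its critical values are $0$ and $1728$. We apply it to tuples coordinatewise. For $I\subseteq[n]=\{1,\dots,n\}$, let $\pi_I$ be the projection of $\CC^n$ onto the coordinate subspace $\CC^I$.

\begin{defn}
A \textit{M\"obius subvariety} $L\subseteq\HH^n$ is one defined by equations $z_l=gz_k$ with $g\in G$ and $z_k=c$ with $c\in\HH$. It is \textit{free} if no coordinate is constant on it and it satisfies no equation $z_l=gz_k$ with $k\neq l$ and $g\in\mathrm{GL}_2(\QQ)^+$.

For a subvariety $W\subseteq\CC^n$, the product $L\times W$ is \textit{broad} if
$$\dim\pi_I(L)+\dim\pi_I(W)\geq|I|\qquad\text{for all }I\subseteq[n].$$
\end{defn}

Fix a free M\"obius subvariety $L$. Partition $[n]$ into \textit{blocks}, putting two indices together if a chain of defining equations links them. Within a block, all coordinates are M\"obius functions of one of them. That coordinate is unconstrained, since a non-trivial equation $gz=z$ has at most one solution in $\HH$. Number the blocks from $1$ to $d$, and let $b(k)$ be the number of the block containing $k$. For $h\in G^n$ put
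$$\varphi_h:\HH^d\to\HH^n,\qquad\varphi_h(\tau)=(h_1\tau_{b(1)},\dots,h_n\tau_{b(n)}).$$
Then $L=\varphi_g(\HH^d)$ for some $g\in G^n$. By freeness, if $k\neq l$ lie in the same block then $g_lg_k^{-1}$ is not a real multiple of a rational matrix. If $I$ is a union of blocks, then $\dim\pi_I(L)$ is the number of blocks in $I$, which we denote by $d(I)$.

\subsection{Density}

The density statement below is known; see \cite{UY} and \cite[Lemma 3.10]{Gal}. We include its deduction from Ratner's theorem.

Identify $X=G/\Gamma$ with the space of lattices of covolume one in $\RR^2$, and let $G$ act diagonally on $X^n$. Call $x,y\in X$ \textit{related} if $cx\subseteq y$ for some real $c>0$. In that case $c^2=[y:cx]$ is an integer. A line through the origin is \textit{rational} for $x$ if it contains a non-zero vector of $x$.

\begin{lem}\label{lines}
If three distinct lines are rational for both $x$ and $y$, then $x$ and $y$ are related.
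\end{lem}

\begin{proof}
Choose $v_1,v_2\in\QQ x$ such that $v_1$, $v_2$ and $v_1+v_2$ span the three lines, and choose $v_1',v_2'\in\QQ y$ likewise. Then $(v_1',v_2')=(cv_1,cv_2)$ for some real $c\neq0$. So $\QQ y=c\,\QQ x$, and we clear denominators.
\end{proof}

\begin{fact}[Ratner \cite{Rat91}]\label{ratner}
Let $F\leq G^n$ be a closed subgroup generated by unipotent one-parameter subgroups, and let $x\in X^n$. Then $\overline{Fx}=Hx$ for a closed connected subgroup $H\supseteq F$, and $Hx$ carries an $H$-invariant probability measure.
\end{fact}

\begin{prop}\label{orbit}
If $x_1,\dots,x_n\in X$ are pairwise unrelated, then the $G$-orbit of $x=(x_1,\dots,x_n)$ is dense in $X^n$.
\end{prop}

\begin{proof}
Take $H$ as in Fact \ref{ratner}, with $F$ the diagonal. The Lie algebra of $H$ is a $G$-submodule of $\mathfrak{sl}_2\otimes\RR^n$. Since $\mathfrak{sl}_2$ is absolutely irreducible, it equals $\mathfrak{sl}_2\otimes R$ for a subspace $R\leq\RR^n$. This subspace contains $(1,\dots,1)$, and taking brackets shows that it is closed under coordinatewise products. If $R$ separates the indices, then $R=\RR^n$ and we are done.

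Otherwise there are $k\neq l$ with $h_k=h_l$ for all $h\in H$. Let $\Gamma_k,\Gamma_l\leq G$ be the stabilizers of $x_k,x_l$. The map $hx\mapsto h_k(\Gamma_k\cap\Gamma_l)$ sends the measure on $Hx$ to a $G$-invariant probability measure on $G/(\Gamma_k\cap\Gamma_l)$. So $\Gamma_k\cap\Gamma_l$ has finite index in $\Gamma_k$. Any rational line for $x_k$ is the image of $u-1$ for a unipotent $u\in\Gamma_k$. Some power $u^N$ with $N\geq1$ preserves $x_l$, and $(u^N-1)x_l$ is then a non-zero subgroup of $x_l$ on that line. This contradicts Lemma \ref{lines}.
\end{proof}

\begin{coro}\label{dense}
The set $D=\{h\in G^n: j(\varphi_h(\HH^d))=j(L)\}$ is dense in $G^n$.
\end{coro}

\begin{proof}
For each block $B$, the lattices $g_k^{-1}\ZZ^2$ with $k\in B$ are pairwise unrelated, by freeness. By Proposition \ref{orbit}, the tuples $(fg_k^{-1}\gamma_k)_{k\in B}$ with $f\in G$ and $\gamma_k\in\Gamma$ are dense in $G^B$. Invert, and take the product over the blocks: the tuples $(\gamma_kg_kf_{b(k)})_{k\in[n]}$ with $\gamma\in\Gamma^n$ and $f\in G^d$ are dense in $G^n$. They belong to $D$, because $f$ only reparametrizes $\HH^d$ and $j$ is $\Gamma$-invariant.
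\end{proof}

\subsection{Intersections}

\begin{lem}\label{linear}
Let $V\leq\CC^n$ be a subspace with $\dim\pi_I(V)+d(I)\geq|I|$ for every union of blocks $I$. For $\zeta\in\CC^n$ put
$$E_\zeta=V+\sum_{B\text{ a block}}\CC\,\pi_B(\zeta).$$
Then $E_\zeta=\CC^n$ for general $\zeta$.
\end{lem}

\begin{proof}
Having maximal rank is a Zariski-open condition, so a general $\zeta$ maximizes $\dim\pi_I(E_\zeta)$ for all unions of blocks $I$ at once. For such $\zeta$ we show, by induction on $d(I)$, that
$$\pi_I(E_\zeta)=\pi_I(V)+\sum_{B\subseteq I}\CC\,\pi_B(\zeta)$$
equals $\CC^I$. If the $d(I)$ vectors $\pi_B(\zeta)$ are linearly independent modulo $\pi_I(V)$, this follows from the hypothesis. Otherwise one of them, say $\pi_B(\zeta)$, can be dropped without changing the sum. By maximality, replacing it with any other vector of $\CC^B$ cannot enlarge the sum. Hence $\CC^B\subseteq\pi_I(E_\zeta)$. Since $\pi_{I\setminus B}(E_\zeta)=\CC^{I\setminus B}$ by induction, we get $\pi_I(E_\zeta)=\CC^I$.
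\end{proof}

\begin{thm}\label{main}
Let $L\subseteq\HH^n$ be a free M\"obius subvariety and $W\subseteq\CC^n$ an algebraic subvariety such that $L\times W$ is broad. Then $j(L)\cap W$ is Euclidean dense in $W$.
\end{thm}

\begin{proof}
Let $O\subseteq W$ be non-empty and open. Choose a smooth point $w\in O$ such that $\dim\pi_I(T_wW)=\dim\pi_I(W)$ for all $I$, and such that $w_k\notin\{0,1728\}$ whenever the $k$-th coordinate is non-constant on $W$. A general point of $W$ has these properties. Choose $z\in\HH^n$ with $j(z)=w$.

We first lift $W$ near $w$. If the $k$-th coordinate is non-constant on $W$, let $\psi_k$ be the local inverse of $j$ taking $w_k$ to $z_k$. If it is constant, let $\psi_k$ be the translation taking $w_k$ to $z_k$. Then $\psi=\psi_1\times\dots\times\psi_n$ is biholomorphic near $w$, and $j\circ\psi$ is the identity on $W$ near $w$. So $\psi$ maps a small neighbourhood of $w$ in $O$ onto a complex submanifold $S\subseteq\HH^n$ through $z$, with $j(S)\subseteq O$. The differential of $\psi$ is diagonal and invertible, so $V=T_zS$ satisfies $\dim\pi_I(V)=\dim\pi_I(W)$ for all $I$. By broadness, Lemma \ref{linear} applies to $V$.

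The product of the circles $|\zeta_k|=\Im z_k$ is Zariski-dense in $\CC^n$, being a product of infinite sets. It therefore contains a point $\zeta$ with $E_\zeta=\CC^n$. Let $h_k\in G$ act as the hyperbolic rotation about $i$ through the angle $\arg\zeta_k$, followed by $\tau\mapsto\Re z_k+\tau\Im z_k$. This transformation sends $i$ to $z_k$ and has derivative $\zeta_k$ there. Hence the map
$$\HH^d\times S\to\CC^n,\qquad(\tau,s)\mapsto\varphi_h(\tau)-s$$
vanishes at $((i,\dots,i),z)$, and its differential at that point has image $E_\zeta=\CC^n$.

By the implicit function theorem, $\varphi_{\tilde h}(\HH^d)$ meets $S$ for every $\tilde h\in G^n$ close enough to $h$. By Corollary \ref{dense} we can take $\tilde h\in D$. A point $s$ of the intersection then satisfies $j(s)\in j(L)\cap O$.
\end{proof}

\section{Density without Ratner's Theorem}

Fact \ref{ratner} was used only for Proposition \ref{orbit}, of which we now give a direct proof. Shah \cite{Sha} gave a direct proof of the analogous statement for cocompact lattices, along with much more. Here the cusp of $\Gamma$ offers a shortcut: we can make one coordinate periodic under the horocycle flow while the others equidistribute.

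The two lemmas we need are simple cases of known techniques. Lemma \ref{independent} uses Ratner's shearing argument \cite{Rat83}; for the passage from pairwise to joint independence compare \cite{RT}. Lemma \ref{avoid} is an instance of the linearization method of Dani and Margulis \cite{DM}.

\subsection{Background and Notation}

Let $m$ be the $G$-invariant probability measure on $X$; it has full support and no atoms. Put
$$u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a_r=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},\qquad U=\{u_t:t\in\RR\}.$$
Matrices and pairs of matrices carry the Euclidean norm, and convergence of measures is weak convergence. The following results come from \cite{HM}, \cite{DS} and \cite{Sar} respectively; see also \cite[Chapter 11]{EW}.

\begin{fact}\label{horo}
\begin{itemize}
\item[(a)] For $t\neq0$, the map $u_t$ is mixing on $(X,m)$. In particular $u_s\times u_t$ is ergodic on $(X^2,m\times m)$ when $st\neq0$.
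\item[(b)] If the horizontal line is not rational for $x$, then $\frac1T\int_0^T\delta_{u_tx}\,dt\to m$ as $T\to\infty$.
\item[(c)] If it is rational for $x$, then the orbit $Ux$ is periodic, and its invariant probability measure $\lambda$ satisfies $a_r\lambda\to m$ as $r\to\infty$.
\end{itemize}
\end{fact}

\begin{rem}\label{product}
Suppose that a probability measure $\mu$ on $Y\times Y'$ is invariant under $\sigma\times\mathrm{id}$, and that its marginal on $Y$ is ergodic for $\sigma$. Then $\mu$ is the product of its marginals. Indeed, for measurable $C\subseteq Y'$, the measure $\mu(\,\cdot\times C)$ is $\sigma$-invariant and dominated by the ergodic marginal, so it is a multiple of that marginal.
\end{rem}

\subsection{Density of Diagonal Orbits}

\begin{lem}\label{independent}
Let $n\geq2$, and let $\mu$ be a $U$-invariant probability measure on $X^n$ under which $(y_1,y_k)$ has distribution $m\times m$ for each $k\geq2$. Then $y_1$ is independent of $(y_2,\dots,y_n)$.
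\end{lem}

\begin{proof}
Since $m\times m$ is ergodic, almost every ergodic component of $\mu$ satisfies the hypothesis. So we may assume that $\mu$ is ergodic. By induction we may also assume that $n\geq3$ and that $y_1$ is independent of $y''=(y_3,\dots,y_n)$.

Let $G^2$ act on the first two coordinates. It suffices to show that $\mu$ is invariant under some $v=(u_\alpha,u_\beta)\neq1$. For then, by Fact \ref{horo}(a) and Remark \ref{product}, the tuple of coordinates moved by $v$ is independent of the tuple of all the others. If $\beta=0$, this is the claim. If $\beta\neq0$, it combines with the independence of $y_1$ from $y_2$ and from $y''$ to make $y_1,y_2,y''$ jointly independent.

By the theorems of Birkhoff and Egorov, applied to a countable dense subset of $C_c(X^n)$, there is a compact set $K$ with $\mu(K)>0$ such that
\begin{equation}\label{birkhoff}
\frac1T\int_0^Tf(u_ty)\,dt\longrightarrow\int f\,d\mu\quad\text{uniformly for }y\in K,
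\end{equation}
for each $f\in C_c(X^n)$. As $y_1$ is independent of $y''$ and $m$ has no atoms, Fubini's theorem shows that some fibre of $K$ over $y''$ is infinite. Take an accumulation point $y$ of that fibre. Then $y\in K$, and $g_Ny\in K$ for a sequence $g_N\to1$ in $G^2$ with $0<\|g_N-1\|<1$.

The centralizer of $U$ in $G$ is $\pm U$. So any $v\in G^2$ that commutes with $U$ and satisfies $0<\|v-1\|\leq1$ has the required form. If some $g_N$ commutes with $U$, take $v=g_N$: applying \eqref{birkhoff} at $y$ and at $vy$ gives $v\mu=\mu$.

Otherwise each $t\mapsto u_tg_Nu_{-t}$ is a non-constant polynomial of degree at most $2$. Let $T_N$ be the first positive time at which its distance from the identity is $1$. Then $T_N\to\infty$, because $g_N\to1$. The polynomials $q_N(s)=u_{sT_N}g_Nu_{-sT_N}$ are uniformly bounded on $[0,1]$, so along a subsequence they converge coefficientwise to a polynomial $q$. Put $v=q(1)\in G^2$, so that $\|v-1\|=1$. Letting $N\to\infty$ in $u_tq_N(1)u_{-t}=q_N(1+t/T_N)$ shows that $v$ commutes with $U$.

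Let $f\in C_c(X^n)$ and $\varepsilon>0$. We have $u_tg_Ny=q_N(t/T_N)u_ty$. By uniform continuity there is therefore $\eta\in(0,1)$ such that, for large $N$,
$$|f(u_tg_Ny)-f(vu_ty)|<\varepsilon\qquad\text{for }(1-\eta)T_N\leq t\leq T_N.$$
By \eqref{birkhoff}, the averages of the two terms over this interval tend to $\int f\,d\mu$ and $\int f\circ v\,d\mu$. As $\varepsilon$ is arbitrary, $v\mu=\mu$.
\end{proof}

For $c>0$ let $Z_c=\{(x,y)\in X^2:cx\subseteq y\}$.

\begin{lem}\label{avoid}
Let $(x,y)\in X^2\setminus Z_c$, let $\Omega\subseteq X^2$ be open and relatively compact, and let $\varepsilon>0$. There is an open set $O\supseteq Z_c\cap\Omega$ such that, for all $r,T\geq1$, the set of $t\in[0,T]$ with $a_ru_t(x,y)\in O$ has measure at most $\varepsilon T$.
\end{lem}

\begin{proof}
The set $\Hom(x,y)=\{M\in M_2(\RR):Mx\subseteq y\}$ is a lattice in $M_2(\RR)$ that varies continuously with the pair. It contains the scalar matrix $c$ exactly when the pair is in $Z_c$, and $\Hom(gx,gy)=g\Hom(x,y)g^{-1}$. For $M\in\Hom(x,y)$ put
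$$p_M(t)=\|a_ru_t(M-c)(a_ru_t)^{-1}\|.$$
If $M-c=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$, the conjugated matrix has trace $\alpha+\delta$ and upper right entry $r^2(\beta+(\delta-\alpha)t-\gamma t^2)$. Hence $\max_{[0,1]}p_M\geq\kappa\|M-c\|$ for all $r\geq1$, with an absolute constant $\kappa>0$.

Choose $\rho>0$ smaller than all the numbers $\kappa\|M-c\|$, and so small that distinct elements of $\Hom(x',y')$ are at least $2\rho$ apart whenever $(x',y')\in\Omega$. For $\eta\in(0,1)$, let $O$ be the set of $(x',y')\in\Omega$ such that $\Hom(x',y')$ has an element at distance less than $\eta\rho$ from $c$.

Fix $r,T\geq1$, and call $t\in[0,T]$ \textit{bad} if $a_ru_t(x,y)\in O$. At a bad time exactly one $M$ has $p_M(t)<\rho$, and for this $M$ we have $p_M(t)<\eta\rho$. Consider the finitely many pairs $(M,J)$ in which $J$ is a component of $\{t\in[0,T]:p_M(t)<\rho\}$ containing a bad time. Each bad time belongs to exactly one pair, so none of these intervals is covered by the others. Among three intervals with a common point, one is always covered by the other two. Hence no point lies in three of our intervals, and their total length is at most $2T$.

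Fix $(M,J)$, and let the bad times in $J$ have measure $\theta|J|>0$. Then $J$ contains five bad times at mutual distances at least $\theta|J|/5$. By the choice of $\rho$ we have $J\neq[0,T]$, so $p_M=\rho$ at an endpoint of $J$. Since $p_M^2$ is a polynomial of degree at most $4$, Lagrange interpolation gives $\rho^2\leq5(\eta\rho)^2(5/\theta)^4$, and so $\theta\leq8\sqrt\eta$. The bad times thus have total measure at most $16\sqrt\eta\,T$, and it remains to take $\eta$ small.
\end{proof}

\begin{proof}[Second proof of Proposition \ref{orbit}]
We use induction on $n$, the case $n=1$ being trivial. Let $Y=\overline{Gx}$. By Lemma \ref{lines}, one of the infinitely many rational lines for $x_1$ is rational for no other $x_k$. After rotating $x$, we may assume that this line is horizontal.

By Fact \ref{horo}, the marginals of $\frac1T\int_0^T\delta_{u_tx}\,dt$ tend to $\lambda,m,\dots,m$, where $\lambda$ is the invariant probability measure on $Ux_1$. So no mass escapes, and along a sequence $T\to\infty$ these measures converge to a $U$-invariant probability measure $\nu$ on $Y$. If $p$ is the period of $x_1$, then $u_p$ is the identity on $Ux_1$ and is ergodic on $(X,m)$. By Remark \ref{product}, each pair $(y_1,y_k)$ with $k\geq2$ has distribution $\lambda\times m$ under $\nu$.

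The measures $a_r\nu$ are again $U$-invariant and supported on $Y$. Under them $(y_1,y_k)$ has distribution $a_r\lambda\times m$, which tends to $m\times m$. So along a sequence $r\to\infty$ they converge to a probability measure $\mu$ on $Y$ to which Lemma \ref{independent} applies. Thus $\mu=m\times\mu'$ for a probability measure $\mu'$ on $X^{n-1}$.

Apply Lemma \ref{avoid} to $(x_k,x_l)$, for $k\neq l$. An upper bound on the mass of an open set passes to weak limits, so $(y_k,y_l)\in Z_c\cap\Omega$ has $\mu$-probability at most $\varepsilon$, for all $\Omega$ and $\varepsilon$. Hence $(y_k,y_l)\in Z_c$ has probability zero. Only countably many $Z_c$ are non-empty, so the support of $\mu'$ contains a point $y'$ with pairwise unrelated coordinates.

Now $X\times\{y'\}$ lies in the support of $\mu$, hence in $Y$. As $Y$ is closed and $G$-invariant, it contains $X\times\overline{Gy'}$, which is $X^n$ by induction.
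\end{proof}

\end{document}
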